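\documentclass[leqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dbarb}{\overline{\partial}_{b}}
\newcommand{\bD}{\overline{D}}
\newcommand{\ov}{\overline}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Logarithmic singularities of Szeg\"o kernels\\ on CR three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when the Szeg\"o kernel of a compact strictly pseudoconvex CR three-manifold has no logarithmic singularity. The contact form is arbitrary, the kernel has coefficients in any Hermitian CR line bundle, and the manifold need not be embeddable. If the CR Yamabe constant is nonnegative, we prove that this happens exactly when the manifold is spherical and the data are pseudo-Einstein. The sign condition cannot be removed: the link of every Hilbert modular cusp is nowhere spherical, and yet it carries a flat line bundle whose Szeg\"o kernel has no logarithmic term.
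\end{abstract}

\maketitle

\section{Introduction}
A central theme of Fefferman's program~\cite{Fe} is to read the geometry of a CR manifold from the singularities of its Bergman and Szeg\"o kernels. Hirachi~\cite{Hi2} showed that the logarithmic coefficient of the Szeg\"o kernel integrates to a CR invariant. Ponge~\cite{Po} identified this integral as a noncommutative residue and extended the construction to other projections, among them the Szeg\"o projections with coefficients in a CR vector bundle. Hirachi's invariant is always zero~\cite{BM2}. As pointed out in~\cite{Po}, one should therefore look for geometric information in the logarithmic singularity itself.

The basic question, which goes back to Ramadanov~\cite{Ra}, is whether this singularity can be absent on a manifold that is not spherical. From dimension $5$ on it can~\cite{EZ}. In dimension $3$ all the results we know of point the other way. For the Bergman kernel, rigidity is due to Burns and Graham~\cite{Gr} and to Boutet de Monvel~\cite{BM1}. For the Szeg\"o kernel of Fefferman's invariant measure, see~\cite{HKN}. An arbitrary contact form is harder to handle, because it brings in a second unknown. Hirachi~\cite{Hi1} treated domains in $\C^{2}$ with a transverse symmetry, and Takeuchi~\cite{Ta} treated compact \emph{embeddable} manifolds that \emph{admit a pseudo-Einstein contact form} (see also the discussion in~\cite{EXX}). Takeuchi's proof rests on his theorem on the CR Paneitz operator and uses both hypotheses.

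Our purpose is to study this question without these two hypotheses, and with coefficients in an arbitrary Hermitian CR line bundle as in~\cite{Po}. The answer turns out to depend on the sign of the CR Yamabe constant $Y(M)$.

Let $\psi$ be the logarithmic coefficient of the Szeg\"o kernel. Our first result is that, when $Y(M)\geq 0$, the condition $\psi=\operatorname{O}(\rho^{3})$ holds if and only if $M$ is spherical and the data are pseudo-Einstein, and that $\psi$ then vanishes to infinite order (Theorem~\ref{thm:rigidity}). This applies, for instance, to every CR structure on $S^{3}$ near the standard one, embeddable or not, and to every CR line bundle over it.

Our second result is that rigidity fails when $Y(M)<0$. On the link of any Hilbert modular cusp, in any dimension, we exhibit a flat line bundle with a Hermitian metric whose Szeg\"o kernel has no logarithmic singularity (Theorem~\ref{thm:cusp}). These links are nowhere spherical. In dimension $3$ they are embeddable and have pseudo-Einstein contact forms, so Takeuchi's theorem does not survive the introduction of coefficients, even in a topologically trivial bundle.

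The first result follows from a pointwise identity (Theorem~\ref{thm:local}). The failure of the pseudo-Einstein condition is measured by a section $W$ of the canonical bundle. If $\psi=\operatorname{O}(\rho^{3})$, then $W$ is closed, and on the set where it is nonzero it singles out a contact form. We show that the Webster curvature of this contact form is
\[
R=-4|\sigma|^{2}+\text{(a divergence)},
\]
where $\sigma$ is a constant multiple of the Cartan tensor.

To find this identity we do not compute the coefficients of $\psi$. We view the Szeg\"o kernel as an inversion formula for a Radon transform along the Segre curves, in the spirit of~\cite{BM1} and~\cite{GGS}. When there is no logarithm, a residue attached to two crossing curves must be holomorphic in the pair of curves. This residue also satisfies a linear differential equation, and the identity comes from comparing the two facts.

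We should say plainly what is not proved. We do not settle Ramadanov's conjecture for the Bergman kernel of domains in $\C^{n}$, $n\geq3$, nor the related conjecture of Lu and Tian~\cite{LT}. In dimension $3$ with trivial coefficients, we leave open the manifolds with $Y(M)<0$ that are not covered by~\cite{Ta}.

The paper is laid out as follows. Section~\ref{sec:prelim} fixes the notation and collects some computations with moving frames. In Section~\ref{sec:residue} we rewrite the reproducing property along Segre curves, and in Section~\ref{sec:local} we derive the pointwise identity. Section~\ref{sec:rigidity} contains the rigidity theorem and Section~\ref{sec:cusp} the examples.

\section{Szeg\"o projections and canonical frames}\label{sec:prelim}
Until the end of Section~\ref{sec:rigidity}, $M$ is a compact strictly pseudoconvex CR manifold of dimension $3$ endowed with a contact form, and $\cE$ is a Hermitian CR line bundle over $M$. We refer to the contact form and the Hermitian metric as \emph{the data}.

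\subsection{The Szeg\"o projection}
We use the following facts from~\cite{BS} and~\cite{Hs}. Modulo smoothing operators there is a unique selfadjoint operator $S$ on sections of $\cE$ such that $\dbarb S\equiv 0$ and $1-S\equiv P\dbarb$ for some pseudodifferential operator $P$. If $\dbarb$ has closed range, then $S$ is the orthogonal projection onto the CR sections. The kernel of $S$ is smooth off the diagonal, and near the diagonal it has the form
\begin{equation}\label{eq:kernel}
S(x,y)=\varphi(x,y)\rho(x,y)^{-2}+\psi(x,y)\log\rho(x,y).
\end{equation}
The Taylor series of this singularity at a point $(a,a)$ is determined by the Taylor series at $a$ of the CR structure, the bundle and the data. The restriction of $\psi$ to the diagonal is a constant multiple of the residue density of~\cite{Po}.

At any point $a$, the manifold $M$ agrees to infinite order with a hypersurface $\rho(x,\bar x)=0$ in $\C^{2}$, and $\cE$ has a frame that is CR to infinite order. In such a frame the $L^{2}$-norm is given by a positive density $\mu$. We take the kernel with respect to $\mu$. Then $\rho$, $\varphi$, $\psi$ are power series in $x\in X$ and $y\in Y$, where $X$ is the germ of $\C^{2}$ at $a$ and $Y$ is its complex conjugate.

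\begin{definition}
We write $\psi=\operatorname{O}(\rho^{k})$ if, at every point of $M$, the series $\psi$ is divisible by $\rho^{k}$. We say that $S$ has no logarithmic singularity if this holds for all $k$.
\end{definition}

The local computations below are algebraic operations on Taylor series at one point. We may therefore assume in them that $M\subset\C^{2}$ and that $\cE$ is trivial, and we use the language of real-analytic objects. The resulting identities hold at every point of $M$.

The complexification of $M$ is $Z=\{\rho=0\}\subset X\times Y$. Each $y$ defines a Segre curve $Z_{y}\subset X$, and each $x$ defines a curve $Z_{x}\subset Y$. The CR functions are the functions of $x$ alone.

\subsection{Canonical frames}\label{sec:frames}
Let $\varpi$ be a nonvanishing closed section of the canonical bundle, that is, a holomorphic $2$-form on $X$. There is a unique admissible coframe with
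\[
d\theta=i\theta^{1}\wedge\theta^{\bar1},\qquad \varpi=\theta\wedge\theta^{1}.
\]
Since $d\varpi=0$, the Tanaka--Webster connection form is $-iR\theta$, where $R$ is the Webster curvature of $\theta$. Let $T,D,\bD$ be the dual frame and put $N=iT$. The structure equations become
\begin{equation}\label{eq:brackets}
[\bD,D]=N,\qquad [N,D]=RD-B\bD,\qquad [N,\bD]=-R\bD-AD,
\end{equation}
where $A=-\ov B$ is a constant multiple of the torsion. The Jacobi identity gives
\begin{equation}\label{eq:bianchi}
DA=-\bD R,\qquad \bD B=DR.
\end{equation}
The fields $D$ and $\bD$ preserve $\theta\wedge d\theta$. We set
\[
L_{2}=\bD^{2}-A,\qquad L_{3}=\bD^{3}-4A\bD-2(\bD A),\qquad Q=-D^{2}R+2NB-3RB.
\]
Thus $\ov L_{2}=D^{2}+B$ and $\ov Q=\bD DA+2NA+3RA$.

\begin{lemma}\label{lem:algebra}
(i) If $\ell$ is a holomorphic $1$-form on $X$ evaluated on $D$, then $L_{2}\ell=0$. The operator $L_{3}$ annihilates the product of any two solutions of $L_{2}$. In particular it annihilates every holomorphic quadratic form evaluated on $D$.

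(ii) If $L_{2}\sigma=c$ is constant, then
\[
L_{3}(D\sigma)=\ov Q\sigma+3cR,\qquad L_{3}(\sigma^{2})=6c\,\bD\sigma .
\]

(iii) We have $L_{3}B=-D\ov Q$.
\end{lemma}
\begin{proof}
If $\bD h=0$, then $\bD Dh=Nh$ and $\bD Nh=A\,Dh$, so $L_{2}Dh=0$. The rest of (i) and the formula for $L_{3}(\sigma^{2})$ follow from Leibniz's rule.

Put $\sigma_{1}=\bD\sigma$ and $u=D\sigma$, so that $\bD\sigma_{1}=A\sigma+c$. By~\eqref{eq:brackets} and~\eqref{eq:bianchi},
\begin{align*}
\bD u&=D\sigma_{1}+N\sigma,\\
\bD^{2}u&=(DA)\sigma+2Au+2N\sigma_{1}+R\sigma_{1},\\
\bD^{3}u&=(\bD DA+2NA+3RA)\sigma+2(\bD A)u+4A\bD u+3cR .
\end{align*}
This proves (ii). In the same way $\bD^{2}B=-D^{2}A+NR$, and hence
\[
\bD^{3}B=-D\bD DA-2NDA-R\,DA+A\,DR .
\]
On the other hand,
\[
D\ov Q=D\bD DA+2NDA+R\,DA+2B\,\bD A+3A\,DR .
\]
Together with $\bD B=DR$, these two formulas give (iii).
\end{proof}

The case $c=0$ of (ii) is closely related to the integral identity of Curry and Ebenfelt~\cite{CE}.

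We also need the frame in coordinates. Choose coordinates $(y_{1},y_{2})$ on $Y$ with $dy_{1}\wedge dy_{2}=-i\ov\varpi$, in which the curves $Z_{x}$ are graphs $y_{2}=V(y_{1};x)$. Their slope $p$ completes $(y_{1},y_{2})$ to a coordinate system on $Z$. The curves $Z_{x}$ solve an equation $d^{2}y_{2}/dy_{1}^{2}=F(y_{1},y_{2},p)$. From now on a prime on a function means $\partial/\partial p$. We put
\[
\delta=\partial_{y_{1}}+p\,\partial_{y_{2}}+F\partial_{p},\qquad
\varpi_{0}=(dy_{2}-p\,dy_{1})\wedge(dp-F\,dy_{1}),\qquad \beta=\bD y_{1}.
\]

\begin{lemma}\label{lem:coordinates}
We have
\[
\bD=\beta\delta,\qquad D=\beta^{-2}\partial_{p},\qquad \varpi=-i\beta^{3}\varpi_{0},\qquad \delta\beta=-\tfrac13F'\beta,
\]
and $\theta\wedge d\theta$ is a constant multiple of $\beta^{2}dy_{1}\wedge dy_{2}\wedge dp$. Moreover,
\[
\ov L_{2}(\beta h)=\beta^{-3}h'',\qquad \ov L_{3}(\beta^{2}h)=\beta^{-4}h''',\qquad Q=-\tfrac13\beta^{-5}F''''.
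\]
\end{lemma}
\begin{proof}
The field $\bD$ is tangent to the curves $Z_{x}$, and $D$ fixes $y$. So $\bD=\beta\delta$ and $D=\alpha\partial_{p}$ for some function $\alpha$. Then $N\equiv-\alpha\beta\,\partial_{y_{2}}$ modulo $D$ and $\bD$.

The equalities $\ov\varpi(N,\bD)=\varpi(N,D)=\theta(N)=i$ give, in this order,
\[
\alpha\beta^{2}=1,\qquad \varpi=-i\beta^{3}\varpi_{0},\qquad \theta=-i\beta(dy_{2}-p\,dy_{1}).
\]
The Lie derivative along $\delta$ annihilates $\varpi$ and multiplies $\varpi_{0}$ by $F'$. This yields the formula for $\delta\beta$.

By Lemma~\ref{lem:algebra}(i), the operator $\ov L_{2}$ annihilates $\bD y_{1}=\beta$ and $\bD y_{2}=\beta p$, and $\ov L_{3}$ annihilates their products. This determines both operators. Finally, Lemma~\ref{lem:algebra}(ii) gives $Q\beta=\ov L_{3}(\bD\beta)=-\frac13\ov L_{3}(\beta^{2}F')$.
\end{proof}

In particular $Q$ is a nonzero multiple of the Cartan tensor, so $M$ is spherical if and only if $Q=0$ (see~\cite{Ca}).

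\subsection{The pseudo-Einstein condition}
Write $\mu=e^{-f}\theta\wedge d\theta$ and set
\begin{equation}\label{eq:W}
w=\tfrac12\,\ov L_{2}\bD f,\qquad W=w\,\varpi .
\end{equation}
Here $\ov L_{2}\bD$ is the third order operator whose real kernel consists of the CR pluriharmonic functions. The map $f\mapsto(\ov L_{2}\bD f)\,\theta\wedge\theta^{1}$ does not depend on the contact form (see~\cite{Le}, \cite{Hi1}). Changing $\varpi$ or the CR frame of $\cE$ adds a pluriharmonic function to $f$. Hence $W$ is a globally defined smooth section of the canonical bundle of $M$.

\begin{definition}
The data are pseudo-Einstein if $W=0$.
\end{definition}

When $\cE$ is the trivial bundle with its flat metric, this is the usual notion of a pseudo-Einstein contact form in dimension $3$.

\section{The reproducing property along Segre curves}\label{sec:residue}
We regard $\mu$ as a $3$-form on $Z$, and write it as the residue of $\tilde\mu/\rho$, where $\tilde\mu$ is a $4$-form on $X\times Y$. Let $x\neq x'$ be two points of a Segre curve $Z_{y}$. Then the curves $Z_{x}$ and $Z_{x'}$ cross transversally at $y$. We define $G(x,x')$ to be the Grothendieck residue at $y$ of
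\begin{equation}\label{eq:G}
\frac{\varphi(x,\cdot)\,\tilde\mu(x',\cdot)}{\rho(x,\cdot)^{2}\rho(x',\cdot)} .
\end{equation}
This is a $2$-form in $x'$. A priori, as $x'\to x$, it may be singular and it may depend in any way on the direction of approach.

\begin{proposition}\label{prop:holomorphic}
Assume that $\psi=\operatorname{O}(\rho^{3})$. Then there is a holomorphic function $g$ on $X\times X$ such that, along every Segre curve,
\[
G(x,x')=\bigl(g(x,x')+\operatorname{O}(|x-x'|^{3})\bigr)\varpi(x').
\]
\end{proposition}
\begin{proof}
Use coordinates $(t,u)$ on $X$, translated so that $x=0$, in which the Segre curves are graphs. Parametrize $Y$ by the initial data $(s,v)$ of these graphs:
\[
u=U(t;s,v),\qquad U(0;s,v)=s,\qquad \partial_{t}U(0;s,v)=v .
\]
Then $(t,s,v)$ are coordinates on $Z$, and we identify $\mu$ with its coefficient in these coordinates. The polar part of $S(x,\cdot)$ is $b_{0}(v)s^{-2}+b_{1}(v)s^{-1}$. On $s=0$ we put
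\[
J_{1}=\partial_{s}U=1+\operatorname{O}(t^{2}),\qquad J_{2}=\partial_{v}U=t+\operatorname{O}(t^{2}).
\]

\emph{Step 1: the reproducing property.} Let $I$ be the formal Gaussian integral in $(t,v)$ at the point $(0,v_{0})$, normalized by
\[
I\bigl(e^{\lambda t(v-v_{0})}t^{j}h(v)\bigr)=\lambda^{-j-1}(-\partial_{v})^{j}h(v_{0}),\qquad j\geq0 .
\]
It extends to amplitudes that are series in $t$ and $\lambda t^{2}$. It annihilates $v$-derivatives, and it is invariant under changes of variables $v\mapsto v+\operatorname{O}(t)$ when the Jacobian is included. We claim that, for $e_{\lambda}=e^{\lambda(u-v_{0}t)}$,
\begin{equation}\label{eq:reproducing}
I\bigl((b_{0}\partial_{s}+b_{1})(e_{\lambda}\mu)|_{s=0}\bigr)=C+\operatorname{O}(\lambda^{-5}),
\end{equation}
where $C\neq0$ is a universal constant.

Suppose first that $x\in M$, and let $v_{0}$ be the slope of the complex tangent line at $x$. Let $h$ be a holomorphic polynomial with $h(x)=0$ and $\Re h\leq-c\,|\cdot-x|^{2}$ on $M$ near $x$. Its linear part is a multiple of $u-v_{0}t$. If $\chi$ is a cutoff function at $x$, then $\dbarb(\chi e^{\lambda h})=\operatorname{O}(\lambda^{-\infty})$, and therefore
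\[
S(\chi e^{\lambda h})(x)=1+\operatorname{O}(\lambda^{-\infty}).
\]

Write the kernel as an integral $\int_{0}^{\infty}e^{-\tau\rho}b\,d\tau$ and apply the complex stationary phase formula~\cite{MS}. The resulting expansion involves only Taylor series, and it can be computed in any formal holomorphic coordinates. In the coordinates $(\tau,s,t,v)$, integration in $(\tau,s)$ replaces $s^{-2}$ and $s^{-1}$ by $\partial_{s}$ and $1$ at $s=0$. A term $s^{j}\log s$ contributes $\operatorname{O}(\lambda^{-j-2})$.

The coefficients of the expansion are polynomials in the nonlinear coefficients of $h$, which range over an open set. So we may take $h$ to be linear. Since these identities hold at all points of $M$, they hold for all $(x,v_{0})\in Z$. As $\psi$ is divisible by $\rho^{3}$, we obtain~\eqref{eq:reproducing}.

\emph{Step 2: integration by parts.} The leading term of~\eqref{eq:reproducing} says that $b_{0}(v)\mu(0,0,v)=C$. Hence $b_{0}\mu J_{1}/J_{2}-C/t$ is regular at $t=0$. We also have
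\[
\partial_{s}e_{\lambda}=(J_{1}/J_{2})\,\partial_{v}e_{\lambda},\qquad I(t^{-1}\partial_{v}e_{\lambda})=1 .
\]
The second formula holds because $t^{-1}e_{\lambda}$ equals $t^{-1}e^{\lambda t(v-v_{0})}$ plus regular terms. Integrating by parts in~\eqref{eq:reproducing}, we get
\begin{equation}\label{eq:byparts}
I(e_{\lambda}\mathcal G)=\operatorname{O}(\lambda^{-5}),\qquad
\mathcal G=b_{0}\partial_{s}\mu+b_{1}\mu-\partial_{v}(b_{0}\mu J_{1}/J_{2}).
\end{equation}
Now compute the residue of~\eqref{eq:G}, first in $s$ and then in $v$. Up to sign, this gives
\[
G(x,x')=(\mathcal G/J_{2})\,dt\wedge du\qquad\text{at }x'=(t,U(t;0,v)).
\]

\emph{Step 3: conclusion.} Replace $v$ by $\tilde v=u/t$, and expand $\mathcal G/J_{2}=\sum_{j\geq-1}t^{j}g_{j}(\tilde v)$. Then
\[
\mathcal G\,dt\,dv=\sum_{j\geq-1} t^{j+1}g_{j}(\tilde v)\,dt\,d\tilde v,\qquad e_{\lambda}=e^{\lambda t(\tilde v-v_{0})} .
\]
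So~\eqref{eq:byparts} says that $\partial^{j+1}g_{j}=0$ for $-1\leq j\leq2$. Thus $g_{-1}=0$, and $t^{j}g_{j}(u/t)$ is a polynomial in $(t,u)$ for $j=0,1,2$. The coefficients of these polynomials are holomorphic in $x$. The proposition follows.
\end{proof}

Next we compute $G$ in the coordinates of Lemma~\ref{lem:coordinates}. Fix $y$. Let $p$ and $q$ be the slopes of $Z_{x}$ and $Z_{x'}$ at $y$, and put $\varepsilon=q-p$. Write
\[
\mu=e^{\nu}dy_{1}\wedge dy_{2}\wedge dp,\qquad m=\delta\nu+F'.
\]
We omit $y$ from the notation.

\begin{lemma}\label{lem:residue}
There are a constant $C'\neq0$ and functions $\alpha_{1},\alpha_{2}$ such that
\[
G(x,x')=C'e^{\nu(q)-\nu(p)}\,\Gamma(p,q)\,\varpi_{0}(x'),
\]
where
\[
\varepsilon^{3}\Gamma=F(q)-F(p)-\varepsilon m(q)+\alpha_{1}(p)\varepsilon+\alpha_{2}(p)\varepsilon^{2}.
\]
If $\psi=\operatorname{O}(\rho^{3})$, then $\Gamma=\sum_{j\geq0}\gamma_{j}(q)\varepsilon^{j}$, and
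\begin{equation}\label{eq:gamma}
6\gamma_{0}=F'''-3m'',\qquad 24\gamma_{1}+16\gamma_{0}'=-\tfrac13F'''',\qquad 60\gamma_{2}+36\gamma_{1}'+9\gamma_{0}''=0 .
\end{equation}
\end{lemma}
\begin{proof}
The polar part of $S(x,\cdot)$ is $c_{0}(y_{1})(y_{2}-V)^{-2}+c_{1}(y_{1})(y_{2}-V)^{-1}$, where $V=V(y_{1};x)$. The identity $b_{0}\mu=C$ means that $\varphi\mu$ is a constant multiple of $d_{x}\rho\wedge d(d_{x}\rho)$ on $Z$. So $c_{0}e^{\nu(p)}$ is constant.

Let $\Delta(y_{1})=V(y_{1};x')-V(y_{1};x)$. Taking the residue along $Z_{x'}$ first, we see that, up to sign, $G$ is the residue in $y_{1}$ of
\[
(c_{0}\Delta^{-2}+c_{1}\Delta^{-1})\,e^{\nu}\varpi_{0}(x')\,dy_{1}.
\]
At $y$, the first two derivatives of $\Delta$ are $\varepsilon$ and $F(q)-F(p)$. The logarithmic derivative of $e^{\nu}\varpi_{0}$ along $Z_{x'}$ is $m(q)$. This gives the first assertion.

If $\psi=\operatorname{O}(\rho^{3})$, then $\Gamma$ has no pole at $\varepsilon=0$, by Proposition~\ref{prop:holomorphic}. Moreover,
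\[
\partial_{q}^{3}(\varepsilon^{3}\Gamma)=F'''(q)-3m''(q)-\varepsilon m'''(q).
\]
The coefficients of $1$, $\varepsilon$, $\varepsilon^{2}$ on the left side are
\[
6\gamma_{0},\qquad 24\gamma_{1}+18\gamma_{0}',\qquad 60\gamma_{2}+36\gamma_{1}'+9\gamma_{0}''.
\]
Eliminating $m'''$ between the first two equations yields~\eqref{eq:gamma}.
\end{proof}

\section{A curvature identity}\label{sec:local}
The following result is local, and involves no hypothesis on the Yamabe constant.

\begin{theorem}\label{thm:local}
Assume that $\psi=\operatorname{O}(\rho^{3})$. Then:

(i) The form $W$ is closed.

(ii) The manifold $M$ is spherical on any open set where $W$ vanishes identically.

(iii) On the set $\{W\neq0\}$, take the canonical frame of $\varpi=W$ and put $\sigma=Q/24$. Then
\begin{equation}\label{eq:main}
\bD^{2}\sigma-A\sigma=2,\qquad R=-4|\sigma|^{2}-10\,(\bD\sigma+D\ov\sigma).
\end{equation}
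\end{theorem}
\begin{proof}
We first work in an arbitrary canonical frame. By Lemma~\ref{lem:coordinates}, the function $e^{\nu}$ is a constant multiple of $e^{-f}\beta^{2}$. Hence $m=-\delta f+\frac13F'$, and
\[
w=\tfrac12\ov L_{2}(\beta\,\delta f)=\tfrac12\beta^{-3}\bigl(\tfrac13F'-m\bigr)''=\beta^{-3}\gamma_{0}.
\]
After multiplying $g$ by a constant, Proposition~\ref{prop:holomorphic} and Lemma~\ref{lem:residue} give
\begin{equation}\label{eq:Gamma}
\Gamma(p,q)=\beta(q)\beta(p)^{2}\,e^{f(x')-f(x)}\,g(x,x')+\operatorname{O}(\varepsilon^{3}).
\end{equation}
In particular $w=g(x,x)$ is a CR function. This proves (i).

Let $r$ be the flow time of $D$ from $x$ to $x'$, so that $r=\int_{p}^{q}\beta^{2}$. Put
\[
\ell=D_{x}g|_{x=x'},\qquad k=-\tfrac12D_{x}D_{x'}g|_{x=x'} .
\]
These are a holomorphic $1$-form and a holomorphic quadratic form, both evaluated on $D$. Therefore $L_{2}\ell=0$ and $L_{3}k=0$. Expanding at $x'$, we get
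\[
g=w-r\ell+r^{2}\bigl(k+\tfrac12D\ell\bigr)+\operatorname{O}(r^{3}).
\]
It follows that $e^{f(x')-f(x)}g=w+\kappa_{1}r+\kappa_{2}r^{2}+\operatorname{O}(r^{3})$, with
\[
\kappa_{1}=w\,Df-\ell,\qquad
\kappa_{2}=k+\tfrac12D\ell-\ell\,Df+\tfrac12w\bigl((Df)^{2}-D^{2}f\bigr).
\]
Substituting in~\eqref{eq:Gamma} gives
\[
\gamma_{0}=\beta^{3}w,\qquad \gamma_{1}=\beta^{5}\kappa_{1}-2\beta^{2}\beta'w .
\]

At a given point we can choose the coordinates on $Y$ so that $\bD y_{1}=1$ and $Ny_{1}=0$. At that point $\beta=1$ and $\beta'=0$, and $\beta''=-B$ because $\ov L_{2}\beta=0$. So there we have
\[
\gamma_{0}'=Dw,\qquad \gamma_{0}''=D^{2}w-3Bw,\qquad \gamma_{1}'=D\kappa_{1}+2Bw,\qquad \gamma_{2}=\kappa_{2}-Bw .
\]
The last two equations in~\eqref{eq:gamma} now read
\begin{gather}
24\kappa_{1}+16Dw=Q,\label{eq:first}\\
60\kappa_{2}+36D\kappa_{1}+9D^{2}w-15Bw=0 .\label{eq:second}
\end{gather}
These formulas no longer involve the coordinates, so they hold at every point. Notice also that $L_{2}Df=2\ov w$, since $f$ is real.

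Suppose that $w=0$ on an open set. Then $Q=-24\ell$ and $D\ell+10\,\ell\,Df=10k$. Both $\ell$ and $Df$ are solutions of $L_{2}$. Applying $L_{3}$ and using Lemma~\ref{lem:algebra}, we get $\ov Q\ell=0$, that is, $|Q|^{2}=0$. This proves (ii).

Finally, suppose that $W\neq0$. By (i) we may take $\varpi=W$, so that $w=1$. Then~\eqref{eq:first} says that $\sigma=Df-\ell$. Hence $L_{2}\sigma=2$, which is the first equation in~\eqref{eq:main}. Furthermore,
\[
\kappa_{2}=k-\tfrac12\ell^{2}-\tfrac12D\sigma+\tfrac12\sigma^{2},
\]
and so~\eqref{eq:second} becomes
\[
6D\sigma+30\sigma^{2}-15B=30\ell^{2}-60k .
\]
The right side is annihilated by $L_{3}$. Lemma~\ref{lem:algebra} with $c=2$ then gives
\[
6(\ov Q\sigma+6R)+360\,\bD\sigma+15D\ov Q=0 .
\]
Since $\ov Q=24\ov\sigma$, this is the second equation in~\eqref{eq:main}.
\end{proof}

\section{Rigidity for nonnegative Yamabe constant}\label{sec:rigidity}
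Recall from~\cite{JL} that there is a universal constant $a>0$ for which the quadratic form
\begin{equation}\label{eq:yamabe}
\int_{M}\bigl(a|Z_{1}\phi|^{2}+R\phi^{2}\bigr)\,\theta\wedge d\theta
\end{equation}
is unchanged when $(\theta,\phi)$ is replaced by $(v^{2}\theta,\phi/v)$. Here $Z_{1}$ is a unit $(1,0)$-vector. The condition $Y(M)\geq0$ means that this form is nonnegative.

\begin{theorem}\label{thm:rigidity}
Let $M$ be a compact strictly pseudoconvex CR three-manifold with $Y(M)\geq0$. For any contact form and any Hermitian CR line bundle, the following are equivalent:

(i) $\psi=\operatorname{O}(\rho^{3})$;

(ii) the Szeg\"o kernel has no logarithmic singularity;

(iii) $M$ is spherical and the data are pseudo-Einstein.
\end{theorem}

The contact form defined by $W$ degenerates on the zero set of $W$, and we know nothing about the regularity of this set. The next lemma shows that it can be ignored.

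\begin{lemma}\label{lem:capacity}
Let $W$ be a smooth closed section of the canonical bundle, and fix a contact form on $M$. Then, as $\epsilon\to0$,
\[
\int_{|W|\leq2\epsilon}\bigl|Z_{1}|W|\bigr|^{2}=\operatorname{O}(\epsilon^{3/2}).
\]
\end{lemma}
\begin{proof}
Fix a Riemannian metric. If $h$ is a smooth real function and $\chi\geq0$ is a cutoff function, then
\[
\int\frac{\chi|\nabla h|^{2}}{1+h^{2}/\eta^{2}}=-\eta\int\arctan(h/\eta)\operatorname{div}(\chi\nabla h)=\operatorname{O}(\eta).
\]
Apply this to the real and imaginary parts of $W$ in local frames. The Cauchy--Schwarz inequality then gives, uniformly for $\eta>0$,
\begin{equation}\label{eq:small}
\int_{|W|\leq\eta}\bigl(|\nabla W|+|W|\bigr)=\operatorname{O}(\eta^{1/2}).
\end{equation}

Since $W$ is closed, we have $\nabla_{\bar1}W=0$ for the Tanaka--Webster connection. Commuting derivatives, we get $|\nabla_{\bar1}\nabla_{1}W|\leq C(|\nabla W|+|W|)$. Now integrate the divergence of $\epsilon^{2}(\epsilon^{2}+|W|^{2})^{-1}\,\ov W\,\nabla_{1}W$ over $M$. This yields
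\[
\int_{M}\frac{\epsilon^{4}|\nabla_{1}W|^{2}}{(\epsilon^{2}+|W|^{2})^{2}}
\leq C\int_{M}\min\Bigl(|W|,\frac{\epsilon^{2}}{|W|}\Bigr)\bigl(|\nabla W|+|W|\bigr).
\]
Split the right side into the regions $|W|\leq\epsilon$ and $2^{j}\epsilon<|W|\leq2^{j+1}\epsilon$, $j\geq0$. By~\eqref{eq:small} it is $\operatorname{O}\bigl(\epsilon^{3/2}\sum_{j}2^{-j/2}\bigr)$. As $|Z_{1}|W||\leq|\nabla_{1}W|$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}]
Assume (iii). At every point, $f$ is the logarithm of the squared modulus of a formal CR function. After a change of CR coordinates and of CR frame, the Taylor series of $M$ and $\mu$ are therefore those of the standard sphere. So (iii) implies (ii). Clearly (ii) implies (i).

Assume (i). By Theorem~\ref{thm:local}(ii), it is enough to show that the open set $\mathcal U=\{W\neq0\}$ is empty. On $\mathcal U$ we use the canonical frame of $W$. Its contact form is $\theta=|W|^{2/3}\theta_{*}$, where $\theta_{*}$ is a fixed contact form on $M$ and the norm is taken with respect to $\theta_{*}$.

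Let $\phi\in C_{c}^{\infty}(\mathcal U)$ be real. We integrate with respect to $\theta\wedge d\theta$, for which $D$ and $\bD$ are divergence free. By~\eqref{eq:main},
\[
\int R\phi^{2}=-4\int|\sigma|^{2}\phi^{2}+40\Re\int\sigma\phi\,\bD\phi
\leq-2\int|\sigma|^{2}\phi^{2}+200\int|D\phi|^{2}.
\]
Since the form~\eqref{eq:yamabe} is nonnegative, we deduce that
\begin{equation}\label{eq:estimate}
2\int|\sigma|^{2}\phi^{2}\,\theta\wedge d\theta
\leq(a+200)\int|Z_{1}\phi|^{2}\,|W|^{2/3}\,\theta_{*}\wedge d\theta_{*},
\end{equation}
where $Z_{1}$ is now a unit vector for $\theta_{*}$.

Take $\phi=\chi(|W|/\epsilon)$, with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. By Lemma~\ref{lem:capacity}, the right side of~\eqref{eq:estimate} is
\[
\operatorname{O}(\epsilon^{-2}\cdot\epsilon^{2/3}\cdot\epsilon^{3/2})=\operatorname{O}(\epsilon^{1/6}).
\]
Letting $\epsilon\to0$, we find that $\sigma=0$ on $\mathcal U$. But $\bD^{2}\sigma-A\sigma=2$ there. Hence $\mathcal U$ is empty, and the proof is complete.
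\end{proof}

\section{Hilbert modular cusps}\label{sec:cusp}
We now show that the hypothesis on $Y(M)$ cannot be dropped. The construction works in all dimensions.

Let $K$ be a totally real number field of degree $n\geq2$, embedded in $\R^{n}$. Let $\Lambda\subset K$ be a lattice, and let $\mathcal V$ be a group of totally positive units of rank $n-1$ that preserves $\Lambda$. For $z=x+iy\in\C^{n}$ and $c\in\R^{n}$ we write
\[
\mathrm N(y)=y_{1}\cdots y_{n},\qquad y^{c}=\prod y_{j}^{c_{j}},\qquad \Sigma=\{y\in\R_{+}^{n};\ \mathrm N(y)=1\}.
\]
The group $\Lambda\rtimes\mathcal V$ acts by $z\mapsto ez+\lambda$, where $e\in\mathcal V$ and $\lambda\in\Lambda$. The quotient
\[
M=(\R^{n}+i\Sigma)/(\Lambda\rtimes\mathcal V)
\]
is a compact strictly pseudoconvex CR manifold of dimension $2n-1$. It is the link of a Hilbert modular cusp~\cite{Hz}. We give it the volume form $dx\,d^{\times}y$, where $d^{\times}y$ is a Haar measure on the group $\Sigma$. This is the volume form of an invariant contact form.

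Now fix
\[
c=\Bigl(0,\frac1n,\frac2n,\ldots,\frac{n-1}{n}\Bigr).
\]
Let $\cE$ be the flat line bundle whose sections are the functions with $h(ez+\lambda)=e^{-c/2}h(z)$. Here $e^{-c/2}$ is a power of the unit $e$, and we write $\exp$ for the exponential. We endow $\cE$ with the Hermitian metric $|h|^{2}y^{c}$.

\begin{theorem}\label{thm:cusp}
The manifold $M$ is nowhere spherical. Near the diagonal, the kernel of the orthogonal projection onto the CR sections of $\cE$ is
\begin{equation}\label{eq:cusp-kernel}
S(z,z')=C\,\frac{\zeta^{-c}}{(\mathrm N(\zeta)^{1/n}-1)^{n}}+\text{\rm(a smooth function)},\qquad \zeta=\frac{z-\ov{z'}}{2i},
\end{equation}
for some constant $C>0$. In particular, it has no logarithmic singularity.
\end{theorem}
\begin{proof}
Throughout the proof, $C$ stands for various positive constants.

\emph{Step 1: the norms of the exponentials.} For $\eta\in\R_{+}^{n}$ we have
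\[
J(\eta):=\int_{\Sigma}\exp(-\eta\cdot y)\,y^{c}\,d^{\times}y=\eta^{-c}\,\Phi(\mathrm N(\eta)),
\]
where the Mellin transform of $\Phi$ is $C\prod_{j}\Gamma(s+c_{j})$. By Gauss's multiplication formula, this equals $Cn^{-ns}\Gamma(ns)$. Therefore $\Phi(t)=C\exp(-nt^{1/n})$, and
\begin{equation}\label{eq:J}
J(\eta)^{-1}=C\,\eta^{c}\exp\bigl(n\mathrm N(\eta)^{1/n}\bigr).
\end{equation}

Apply Gauss's formula a second time. For $\Re\zeta\in\R_{+}^{n}$ with $\mathrm N(\Re\zeta)>1$, we get
\begin{align}
\int_{\R_{+}^{n}}\frac{\exp(-\eta\cdot\zeta)}{J(\eta)}\,d\eta
&=C\sum_{k\geq0}\frac{n^{k}}{k!}\prod_{j}\Gamma\Bigl(\frac kn+1+c_{j}\Bigr)\zeta_{j}^{-k/n-1-c_{j}}\notag\\
&=C\,\frac{\zeta^{-c}}{\mathrm N(\zeta)}\sum_{k\geq0}\frac{\Gamma(k+n)}{k!}\,\mathrm N(\zeta)^{-k/n}
=\frac{C\,\zeta^{-c}}{(\mathrm N(\zeta)^{1/n}-1)^{n}} .\label{eq:model}
\end{align}

\emph{Step 2: the kernel as a series.} Let $\Lambda^{*}$ be the dual lattice of $\Lambda$, multiplied by $4\pi$. An $L^{2}$ CR section of $\cE$ has a Fourier series
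\[
\sum_{\eta\in\Lambda^{*}}a_{\eta}\exp(i\eta\cdot z/2),\qquad a_{e\eta}=e^{c/2}a_{\eta}.
\]
Here $a_{0}=0$, since the character $e^{c/2}$ is not trivial. The group $\mathcal V$ acts freely on $\Lambda^{*}\setminus0$, and the squared norm of the section is $C\sum|a_{\eta}|^{2}J(\eta)$, summed over the orbits. As $J(\eta)=\infty$ when $\eta$ has a negative component, only totally positive $\eta$ occur. Hence
\[
S(z,z')=C\sum_{e\in\mathcal V}e^{c/2}\,H\Bigl(\frac{ez-\ov{z'}}{2i}\Bigr),\qquad
H(\zeta)=\sum_{\eta\in\Lambda^{*}\cap\R_{+}^{n}}\frac{\exp(-\eta\cdot\zeta)}{J(\eta)} .
\]

Let $z$ and $z'$ be close to a given point of $\R^{n}+i\Sigma$, with imaginary part $y^{0}$. We shall use the arithmetic-geometric mean inequality in the form
\begin{equation}\label{eq:amgm}
\eta\cdot y\geq n\,\mathrm N(\eta)^{1/n}\,\mathrm N(y)^{1/n}.
\end{equation}

Consider a term with $e\neq1$, and put $y_{e}=\frac12(ey+y')$. Then $\mathrm N(y_{e})\geq1+\kappa$ and $\mathrm N(y_{e})\geq\kappa\max_{j}e_{j}$, for some $\kappa>0$ independent of $e$. Moreover $\mathrm N(\eta)$ is bounded below on $\Lambda^{*}\cap\R_{+}^{n}$. By~\eqref{eq:J} and~\eqref{eq:amgm}, there is $\kappa'>0$ such that the general term of $H$ is
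\[
\operatorname{O}\Bigl(\exp\bigl(-\kappa'|\eta|-\kappa'(\max_{j} e_{j})^{1/n}\bigr)\Bigr).
\]
The same bound holds for each derivative. So the terms with $e\neq1$ add up to a smooth function.

\emph{Step 3: the term $e=1$.} For $y=y^{0}$, equality in~\eqref{eq:amgm} holds on a single ray. Let $\chi(\eta)$ be a symbol of order $0$ that is supported in a closed subcone of $\R_{+}^{n}$, vanishes near the origin, and equals $1$ for large $\eta$ in a conic neighborhood of this ray.

On the support of $1-\chi$, the function $\exp(-\eta\cdot\zeta)/J(\eta)$ decays exponentially in $\eta$ for $\zeta$ near $y^{0}$. So inserting $\chi$ changes both $H$ and the integral~\eqref{eq:model} by holomorphic functions.

By Poisson's formula, the modified sum is a constant multiple of
\[
\sum_{\lambda\in\Lambda}\int\chi(\eta)\,\eta^{c}\exp\Bigl(-\eta\cdot\bigl(\zeta-\tfrac i2\lambda\bigr)+n\mathrm N(\eta)^{1/n}\Bigr)d\eta .
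\]
When $\mathrm N(\Re\zeta)\geq1$, the exponent is homogeneous of degree $1$ in $\eta$ and has nonpositive real part. For $\lambda\neq0$, its gradient has size at least a fixed multiple of $|\lambda|$. Integration by parts then shows that the terms with $\lambda\neq0$ add up to a smooth function. Together with~\eqref{eq:model}, this proves~\eqref{eq:cusp-kernel}.

\emph{Step 4: $M$ is nowhere spherical.} The tube over $\Sigma$ has the infinitesimal automorphisms $X_{1}=\partial_{x_{1}}$ and $X_{2}=\partial_{x_{2}}$. It also has the generator $X_{0}$ of the maps $z\mapsto(tz_{1},t^{-1}z_{2},z_{3},\ldots,z_{n})$. They satisfy
\[
[X_{1},X_{2}]=0,\qquad [X_{0},X_{1}]=-X_{1},\qquad [X_{0},X_{2}]=X_{2}.
\]
If $M$ were spherical near some point, these would be elements of $\mathfrak{su}(n,1)$, with $X_{1}$ and $X_{2}$ nilpotent.

A nonzero nilpotent element of $\mathfrak{su}(n,1)$ has exactly one zero on the sphere. So $X_{0}$, $X_{1}$, $X_{2}$ would lie in a common parabolic subalgebra, with $X_{1}$ and $X_{2}$ in its nilradical. But on this nilradical, the nonzero real parts of the eigenvalues of $\operatorname{ad}X_{0}$ all have the same sign. This is a contradiction.
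\end{proof}

\begin{remark}
Let $n=2$. The character defining $\cE$ is trivial on $\Lambda$, so $\cE$ extends to Hirzebruch's resolution of the cusp. Hence $\dbarb$ has closed range, and~\eqref{eq:cusp-kernel} is the kernel of the operator $S$ of Section~\ref{sec:prelim}. The form $dz_{1}\wedge dz_{2}$ descends to $M$ and defines a pseudo-Einstein contact form. Thus $M$ satisfies the hypotheses of~\cite{Ta}, and only the nontriviality of $\cE$ prevents that theorem from applying. By Theorem~\ref{thm:rigidity} we must have $Y(M)<0$.
\end{remark}

\begin{remark}
The case $n=2$ also gives an independent check of the constants in Section~\ref{sec:local}. Write $y=(\exp t,\exp(-t))$ and take
\[
D=\partial_{t}+i(y_{1}\partial_{x_{1}}-y_{2}\partial_{x_{2}}).
\]
Then~\eqref{eq:brackets} holds with $R=B=-1$ and $A=1$, so that $Q=-3$ and $L_{2}Q=3$. For the weight $e^{-f}=\exp(-\tau t)$ we have $w=-\tau/2$. Applying $L_{2}$ to~\eqref{eq:first} gives $L_{2}Q=48|w|^{2}$, that is, $\tau=\pm\frac12$. The value $\tau=\frac12$ is exactly the weight $y^{c}$, and the other value is obtained by exchanging the two coordinates.
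\end{remark}

\begin{thebibliography}{HKN}
\bibitem[BM1]{BM1} L.~Boutet de Monvel, \emph{Singularity of the Bergman kernel}, Complex geometry (Osaka, 1990), Dekker, 1993.

\bibitem[BM2]{BM2} L.~Boutet de Monvel, \emph{Vanishing of the logarithmic trace of generalized Szeg\"o projectors}, Algebraic analysis of differential equations, Springer, 2008.

\bibitem[BS]{BS} L.~Boutet de Monvel and J.~Sj\"ostrand, \emph{Sur la singularit\'e des noyaux de Bergman et de Szeg\"o}, Ast\'erisque \textbf{34--35} (1976).

\bibitem[Ca]{Ca} \'E.~Cartan, \emph{Sur la g\'eom\'etrie pseudo-conforme des hypersurfaces de l'espace de deux variables complexes}, Ann. Mat. Pura Appl. \textbf{11} (1932).

\bibitem[CE]{CE} S.~Curry and P.~Ebenfelt, \emph{Bounded strictly pseudoconvex domains in $\C^{2}$ with obstruction flat boundary II}, Adv. Math. \textbf{352} (2019).

\bibitem[EXX]{EXX} P.~Ebenfelt, M.~Xiao and H.~Xu, \emph{Szeg\H{o} kernels and logarithmic flatness of K\"ahler metrics}, arXiv:2611.27099.

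\bibitem[EZ]{EZ} M.~Engli\v{s} and G.~Zhang, \emph{Ramadanov conjecture and line bundles over compact Hermitian symmetric spaces}, Math. Z. \textbf{264} (2010).

\bibitem[Fe]{Fe} C.~Fefferman, \emph{Parabolic invariant theory in complex analysis}, Adv. Math. \textbf{31} (1979).

\bibitem[GGS]{GGS} I.~M.~Gelfand, S.~G.~Gindikin and Z.~Ya.~Shapiro, \emph{A local problem of integral geometry in a space of curves}, Funct. Anal. Appl. \textbf{13} (1979).

\bibitem[Gr]{Gr} C.~R.~Graham, \emph{Scalar boundary invariants and the Bergman kernel}, Lecture Notes in Math. \textbf{1276}, Springer, 1987.

\bibitem[Hi1]{Hi1} K.~Hirachi, \emph{Scalar pseudo-Hermitian invariants and the Szeg\"o kernel on three-dimensional CR manifolds}, Complex geometry (Osaka, 1990), Dekker, 1993.

\bibitem[Hi2]{Hi2} K.~Hirachi, \emph{Logarithmic singularity of the Szeg\"o kernel and a global invariant of strictly pseudoconvex domains}, Ann. of Math. \textbf{163} (2006).

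\bibitem[HKN]{HKN} K.~Hirachi, G.~Komatsu and N.~Nakazawa, \emph{Two methods of determining local invariants in the Szeg\"o kernel}, Complex geometry (Osaka, 1990), Dekker, 1993.

\bibitem[Hz]{Hz} F.~Hirzebruch, \emph{Hilbert modular surfaces}, Enseign. Math. \textbf{19} (1973).

\bibitem[Hs]{Hs} C.-Y.~Hsiao, \emph{Projections in several complex variables}, M\'em. Soc. Math. Fr. \textbf{123} (2010).

\bibitem[JL]{JL} D.~Jerison and J.~M.~Lee, \emph{The Yamabe problem on CR manifolds}, J. Differential Geom. \textbf{25} (1987).

\bibitem[Le]{Le} J.~M.~Lee, \emph{Pseudo-Einstein structures on CR manifolds}, Amer. J. Math. \textbf{110} (1988).

\bibitem[LT]{LT} Z.~Lu and G.~Tian, \emph{The log term of the Szeg\"o kernel}, Duke Math. J. \textbf{125} (2004).

\bibitem[MS]{MS} A.~Melin and J.~Sj\"ostrand, \emph{Fourier integral operators with complex-valued phase functions}, Lecture Notes in Math. \textbf{459}, Springer, 1975.

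\bibitem[Po]{Po} R.~Ponge, \emph{Noncommutative residue invariants for CR and contact manifolds}, arXiv:math/0510061.

\bibitem[Ra]{Ra} I.~P.~Ramadanov, \emph{A characterization of the balls in $\C^{n}$ by means of the Bergman kernel}, C. R. Acad. Bulgare Sci. \textbf{34} (1981).

\bibitem[Ta]{Ta} Y.~Takeuchi, \emph{Nonnegativity of the CR Paneitz operator for embeddable CR manifolds}, Duke Math. J. \textbf{169} (2020).
\end{thebibliography}

\end{document}
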